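\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Def}{Def}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the claim.} }{\hfill$\diamond$\par\medskip}

\title{A finitary Cobham theorem for the Gaussian integers and other lattices}
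\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Automatic configurations; Gaussian numeration; Cobham's theorem; subshifts}
\subjclass[2020]{11B85, 37B10, 68Q45, 11J68}

\begin{document}

\begin{abstract}
Let $\alpha$ and $\beta$ be multiplicatively independent Gaussian bases, not both roots of integers. Bustos-Gajardo, Fokkink and Yassawi proved that a configuration which is automatic in both bases is eventually periodic. We show that it suffices for its finite patterns to occur in an $\alpha$-automatic configuration $a$ and in a $\beta$-automatic configuration $b$. Up to translation, $a$ and $b$ share finitely many such configurations, and these can be computed. Every large finite pattern common to $a$ and $b$ is periodic away from one bounded spot and from a rim, and we find the optimal exponent for the width of the rim. The proof rests on a theorem about arbitrary expanding integer matrices $A$ and $B$: an $A$-automatic configuration whose patterns occur in a $B$-automatic one is itself $B$-automatic. This also gives local versions of the Cobham--Semenov theorem and of its recent extensions to number fields and to similarities.
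\end{abstract}

\maketitle

\section{Introduction}

Cobham's theorem \cite{Cobham} says that if finite automata can compute the $n$-th term of a sequence from the digits of $n$ in each of two multiplicatively independent bases, then the sequence is eventually periodic. Semenov \cite{Semenov} extended it to $\N^d$, where the conclusion becomes definability in Presburger arithmetic. For the Gaussian integers, Bustos-Gajardo, Fokkink and Yassawi settled a conjecture of Hansel and Safer \cite{HS} with the next result. Here a configuration is a map from a lattice to a finite alphabet, and it is \emph{eventually periodic} if it agrees outside a finite set with a configuration whose periods form a subgroup of finite index.

\begin{theorem}[{\cite[Theorem 1]{BFY}}]\label{thm:BFY}
Let $\alpha,\beta\in\Z[\ii]$ be multiplicatively independent, of modulus greater than $1$, and not both roots of integers. The configurations on $\Z[\ii]$ that are automatic in both bases are exactly the eventually periodic ones.
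\end{theorem}

Since then, Burnett \cite{Burnett} has treated certain commuting matrices, and Chiera and Safer have obtained sharp theorems for expansive bases in number fields \cite{CS1} and for expanding similarities of a lattice \cite{CS2}.

These theorems concern a single configuration that is produced by two automata. One may ask instead how much two \emph{different} automatic configurations can have in common, when their patterns are compared at unrelated positions. In dimension one, Fagnot \cite{Fagnot} showed that Cobham's conclusion holds for two sequences with the same factors. Byszewski, Konieczny and Krawczyk \cite{BKK} then described all common factors of two automatic sequences in independent bases. They called this a finitary version of Cobham's theorem, and expressed the hope that it extends to higher dimensions. Durand \cite{Durand} had earlier studied primitive substitution subshifts on $\N^d$ with integer bases. In this paper we prove a finitary theorem for the Gaussian integers, with no primitivity or recurrence assumption.

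For a configuration $x$, put $(T^ux)(z)=x(z+u)$, and let $X_x$ be the closure of the set of translates $T^ux$. The pattern $y|_U$ \emph{occurs} in $x$ if $y|_U=(T^ux)|_U$ for some $u$. Thus $y\in X_x$ if and only if every finite pattern of $y$ occurs in $x$. For $U\subseteq\Z[\ii]$ we write
\[ \cB(z,t)=\{w\in\Z[\ii]:|w-z|\le t\},\qquad U^{\circ t}=\{z\in U:\cB(z,t)\subseteq U\}. \]
Given an integer $p\geq1$, we call $z$ a \emph{$p$-defect} of $x$ if $x(z)\ne x(z+p)$ or $x(z)\ne x(z+p\ii)$. Finally, put
\begin{equation}\label{eq:kappa}
\kappa=\kappa(\alpha,\beta)=\sum_{\pi}\max\Bigl(\frac{v_\pi(\alpha)}{\log|\alpha|},\frac{v_\pi(\beta)}{\log|\beta|}\Bigr)\log|\pi|,
\end{equation}
where $\pi$ runs over the Gaussian primes up to units. For independent bases $1<\kappa\le2$, and $\kappa=2$ exactly when they are coprime. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta$ be as in Theorem~\ref{thm:BFY}, let $a$ be $\alpha$-automatic and let $b$ be $\beta$-automatic.
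\begin{enumerate}
\item The set $X_a\cap X_b$ consists of the translates of finitely many eventually periodic configurations. These can be computed from automata for $a$ and $b$.
\item There are computable integers $p,C\ge1$ such that the following holds for every $\theta>1/\kappa$ and all sufficiently large $R$. If $U\subset\Z[\ii]$ has diameter at most $R$ and $a|_U$ occurs in $b$, then any two $p$-defects of $a$ in $U^{\circ R^\theta}$ are at distance at most $C$.
\item For every pair $\alpha,\beta$ the exponent $1/\kappa$ is optimal: one can choose $a$ and $b$ so that the conclusion of \textup{(2)} fails for all $\theta<1/\kappa$ and all $p,C$.
\end{enumerate}
\end{theorem}

The hard direction of Theorem~\ref{thm:BFY} is the case $a=b$ of either (1) or (2). Part (1) has a converse (Remark~\ref{rem:converse}), so we obtain a complete description of the possible sets $X_a\cap X_b$.

We use Theorem~\ref{thm:BFY} in the proof, but it cannot be applied directly. The set $X_a$ is often uncountable, so that most of its points are not automatic. Moreover, a point of $X_a\cap X_b$ that is automatic in one base has no evident reason to be automatic in the other. We show that it always is. This requires neither independence nor commutativity of the bases.

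\begin{theorem}\label{thm:transfer}
Let $A$ and $B$ be expanding integer $d\times d$ matrices, and let $a$ and $b$ be configurations on $\Z^d$ that are $A$-automatic and $B$-automatic respectively. Then every $A$-automatic configuration in $X_b$ is $B$-automatic. Moreover,
\[ X_a\cap X_b=X_{x_1}\cup\dots\cup X_{x_k} \]
for some $k\ge0$ and some configurations $x_i$ that are both $A$- and $B$-automatic.
\end{theorem}

Any description of the configurations that are automatic in two bases therefore also describes $X_a\cap X_b$. In Corollary~\ref{cor:others} we strengthen the theorems of Semenov and of Chiera and Safer in this way.

Section~\ref{sec:prelim} collects what we need about numerations, B\"uchi automata and Diophantine approximation. In Section~\ref{sec:orbits} we study the orbit closure of one automatic configuration, and attach to its points addresses in a profinite group. In Section~\ref{sec:change} we prove Theorem~\ref{thm:transfer} by showing that a certain address is rational. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main} and the corollaries.

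\section{Preliminaries}\label{sec:prelim}

\subsection{Numerations and automaticity}
Let $\Gamma$ be a free abelian group of rank $d$, let $\Sigma$ be a finite alphabet, and let $A$ be an \emph{expanding} endomorphism of $\Gamma$, that is, one whose eigenvalues all have modulus greater than $1$. A \emph{subshift} is a closed translation-invariant subset $X$ of $\Sigma^\Gamma$, and $y\in X$ is \emph{transitive} if $X_y=X$. We write $\Per(x)=\{u\in\Gamma:T^ux=x\}$, and note that $\Per(x)\subseteq\Per(y)$ for $y\in X_x$. For a bounded set $\Omega\subset\Gamma\otimes\R$, put
\[ x[n,r](z)=x(A^nz+r),\qquad \cK_n(x,\Omega)=\{x[n,r]:r\in\Gamma\cap A^n\Omega\}. \]

\begin{definition}
The configuration $x$ is \emph{$A$-automatic} if $\bigcup_n\cK_n(x,\Omega)$ is finite for every bounded $\Omega$. It has \emph{bounded $A$-width} if $\sup_n|\cK_n(x,\Omega)|<\infty$ for every bounded $\Omega$.
\end{definition}

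Automaticity in this sense is equivalent to being computed by a finite automaton, in either reading direction and for any digit set that represents all of $\Gamma$. It is unchanged when $A$ is replaced by a power. For both facts see \cite[Lemmas 1 and 2]{CS2}. In particular, it is the notion of \cite{BFY} when $A$ is multiplication by a Gaussian integer. A configuration whose periods have finite index is automatic in every base.

Fix a basis of $\Gamma$. After replacing $A$ by a power, as we shall do without comment, $A^{-1}$ has norm at most $1/3$ for the maximum norm. The set
\begin{equation}\label{eq:digits}
D=\Gamma\cap A[-\tfrac12,\tfrac12)^d
\end{equation}
is a complete residue system modulo $A\Gamma$. If $0\ne z=e+Az'$ with $e\in D$, then $\|z'\|\le\|z\|/3+1/2<\|z\|$, so every $z\in\Gamma$ has a finite expansion $\sum_jA^je_j$ with $e_j\in D$. We write digits starting with the least significant one. The set $D_n$ of values of words of length $n$ is a complete residue system modulo $A^n\Gamma$, and these sets increase to $\Gamma$. We fix a bounded set $\Omega_0$ such that $D_n\pm D_n\subseteq A^n\Omega_0$ for all $n$.

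\begin{lemma}\label{lem:types}
Let $x$ be $A$-automatic and let $\Omega$ be bounded. The size of
\[ \cP_n(\Omega)=\{(T^{A^nq}x)|_{\Gamma\cap A^n\Omega}:q\in\Gamma\} \]
is bounded by a number $M(\Omega)$ that does not depend on $n$.
\end{lemma}

\begin{proof}
The pattern at $A^nq$ is determined by the values $f(q)$ for $f\in\cK_n(x,\Omega)$.
\end{proof}

\subsection{B\"uchi automata and regular sets}\label{sec:regular}
The compact group $\Z_A=\varprojlim\Gamma/A^n\Gamma$ contains $\Gamma$, and digit expansions identify it with $D^\N$. It is the product, over the primes $\ell\mid\det A$, of the direct summands of $\Gamma\otimes\Z_\ell$ on which $A$ is topologically nilpotent. Hence $\Z_A$ is torsion-free, and each closed subgroup $H$ is isomorphic to a finite product $\prod_\ell\Z_\ell^{e_\ell}$. We call $\sum e_\ell$ the \emph{rank} of $H$. A closed subgroup of $H$ that is not open in $H$ has smaller rank.

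A point $c\in\Z_A$ is \emph{rational} if $qc\in\Gamma$ for some integer $q\ge1$. This holds if and only if its digits are ultimately periodic. Indeed, a point $c$ whose digits have period $m$ satisfies $(1-A^m)c\in\Gamma$, and $\det(1-A^m)\neq0$. Conversely, suppose that $qc\in\Gamma$, and write $c=c_n+A^nt_n$ with $c_n\in D_n$. The points $qt_n$ form a bounded subset of $\Gamma$, so there are finitely many tails $t_n$.

Consider relations between points of $\Z_A$, natural numbers (coded in unary), and infinite words over finite alphabets. Such a relation is \emph{$A$-regular} if a B\"uchi automaton recognises it when the arguments are read in parallel. We use the following classical facts \cite{Buchi,PP}. Regular relations are effectively closed under first-order definitions, and their emptiness is decidable. A nonempty regular set has an ultimately periodic element, which can be found. A regular set of infinite words has finitely many left quotients by finite words. For relations between finite objects, regularity is the usual notion for finite words.

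The set $\Gamma$, every rational point, and the relations $z\in D_n$ and $z\in A^n\Z_A$ are regular. A configuration is $A$-automatic if and only if its level sets are regular. Suppose that a homomorphism $\phi\colon\Gamma\to\Gamma'$ satisfies $\phi A=A'\phi$, with $A'$ expanding. Then the graph of the induced map $\Z_A\to\Z_{A'}$ is regular, because the carries $A'^{-n}(\phi(c_n)-c'_n)$ that arise in checking $\phi(c)=c'$ are bounded. In particular, addition is regular, and regularity does not depend on the digit set. Grouping digits shows that it is unchanged under powers of $A$. We shall often use two consequences:
\begin{center}
\emph{the closure of a regular set is regular, and the rational points of a regular set are dense in it.}
\end{center}

To quantify over configurations, we code them by infinite words, in the manner of automata with advice \cite{KRSZ}. Fix $N$. Let $\omega=(\delta_n,\tau_n)_{n\ge0}$ be a sequence of pairs of maps
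\[ \delta_n\colon\{1,\dots,N\}\times D\to\{1,\dots,N\},\qquad \tau_n\colon\{1,\dots,N\}\to\Sigma . \]
If $e_0\cdots e_{n-1}$ is the shortest expansion of $z$, put $s_0=1$, $s_{j+1}=\delta_j(s_j,e_j)$ and $y_\omega(z)=\tau_n(s_n)$. For each $\sigma\in\Sigma$, the relation $y_\omega(z)=\sigma$ is regular in $(\omega,z)$. We call a set of configurations \emph{definable} if it equals $\{y_\omega:\omega\in\Xi\}$ for some $N$ and some regular $\Xi$.

\begin{lemma}\label{lem:advice}
A nonempty definable set contains an $A$-automatic configuration, and a finite definable set contains only such configurations. If $x$ has bounded $A$-width, then so does every point of $X_x$, and for some $N$ every point of $X_x$ has the form $y_\omega$. If $x$ is $A$-automatic, then $N$ is computable and $X_x$ is effectively definable.
\end{lemma}

\begin{proof}
If $\omega$ is ultimately periodic, then $y_\omega$ is automatic. Each member of a finite definable set is singled out by finitely many of its values. This proves the first sentence.

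Let $N\ge\sup_n|\cK_n(x,\Omega_0)|$. For automatic $x$, such a bound is given by the number of states times the number of possible carries. If $u=A^nq+r'$ with $r'\in D_n$, then $(T^ux)[n,r]=T^q(x[n,r+r'])$. So every translate $y$ of $x$ satisfies $|\{y[n,r]:r\in D_n\}|\le N$ for all $n$. This is a closed condition, and thus holds throughout $X_x$. For such a $y$, number the configurations $y[n,r]$ at each level $n$. Let $\delta_n$ record the map $(y[n,r],e)\mapsto y[n+1,r+A^ne]$, and let $\tau_n$ record the value at $0$. Then $y=y_\omega$. Finally, $y\in X_{y'}$ is expressed by
\begin{equation}\label{eq:membership}
\forall n\ \exists u\in\Gamma\ \forall z\in D_n\quad y(z)=y'(z+u),
\end{equation}
which gives the last assertion.
\end{proof}

\subsection{\texorpdfstring{Diophantine approximation in $\Z[\ii]$}{Diophantine approximation in Z[i]}}
Let $\alpha,\beta\in\Z[\ii]$ be multiplicatively independent, of modulus greater than $1$. Since $\sum_\pi v_\pi(\alpha)\log|\pi|=\log|\alpha|$, the number $\kappa$ in \eqref{eq:kappa} lies in $[1,2]$, and it equals $2$ exactly when $\alpha$ and $\beta$ are coprime. If it were $1$, the valuations of $\alpha$ and $\beta$ would be proportional. Some $\alpha^m/\beta^n$ with $m,n\geq1$ would then be a unit, giving $\alpha^{4m}=\beta^{4n}$. Hence $\kappa>1$.

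For $\xi\in\Q(\ii)$, put $|\xi|_\infty=|\xi|$ and $|\xi|_\pi=|\pi|^{-v_\pi(\xi)}$. If $\xi=u/v$ in lowest terms, its height is $\mathrm H(\xi)=\max(|u|,|v|)$. We need the extension of Roth's theorem due to Ridout and Lang.

\begin{theorem}[{\cite[Theorem 6.2.3]{BG}}]\label{thm:roth}
Let $S$ be a finite set of places of $\Q(\ii)$, let $\xi_v\in\Q(\ii)$ for $v\in S$, and let $\varepsilon>0$. All but finitely many $\xi\in\Q(\ii)$ satisfy $\prod_{v\in S}\min(1,|\xi-\xi_v|_v)>\mathrm H(\xi)^{-2-\varepsilon}$.
\end{theorem}

\begin{lemma}\label{lem:dioph}
Let $E\subset\Z[\ii]$ be finite, let $\kappa'<\kappa$, and let $s$ be sufficiently large. If $|\alpha|^m,|\beta|^n\ge s$, and if $w\notin E$ lies in both $E+\alpha^m\Z[\ii]$ and $E+\beta^n\Z[\ii]$, then $|w|\ge s^{\kappa'}$.
\end{lemma}

\begin{proof}
Choose $e,e'\in E$ such that $u=w-e$ is a multiple of $\alpha^m$ and $v=w-e'$ is a multiple of $\beta^n$. Both are nonzero, so $|u|,|v|\ge s$. If $e=e'$, then
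\[ \log|u|\ge\sum_\pi\max\bigl(m\,v_\pi(\alpha),n\,v_\pi(\beta)\bigr)\log|\pi|\ge\kappa\log s, \]
and the result follows.

If $e\ne e'$, then $\gcd(\alpha^m,\beta^n)$ divides the bounded nonzero number $u-v$. As $s$ is large, $\alpha$ and $\beta$ are coprime and $\kappa=2$. Put $\xi=u/(u+v)$. Since $\gcd(u,u+v)$ divides $u-v$, we have $\mathrm H(\xi)\asymp|w|$, which tends to infinity with $s$. Also $v_\pi(u+v)=v_\pi(u-v)$ is bounded for $\pi\mid\alpha\beta$. Therefore
\[ \bigl|\xi-\tfrac12\bigr|\ll|w|^{-1},\qquad \prod_{\pi\mid\alpha}|\xi|_\pi\ll s^{-1},\qquad \prod_{\pi\mid\beta}|\xi-1|_\pi\ll s^{-1}. \]
Theorem~\ref{thm:roth} gives $|w|^{1+\varepsilon}\gg s^2$, and we take $\varepsilon$ small.
\end{proof}

\section{Orbit closures and addresses}\label{sec:orbits}

This section involves only one base. Proposition~\ref{prop:subshifts} supplies automatic points in every subshift of $X_x$, and Lemma~\ref{lem:addresses} recognises automatic points by their addresses. Lemma~\ref{lem:subgroup} will later be used to locate an address. In dimension one, the first two assertions of the proposition go back to \cite{MR} and \cite[Theorem A]{BKK}, and the automatic points of an automatic system are described in \cite{Krawczyk}.

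\begin{proposition}\label{prop:subshifts}
Let $x$ be $A$-automatic. Then $X_x$ has finitely many subshifts. Every $y\in X_x$ has the same orbit closure as some $A$-automatic configuration, and one can compute a finite list of automatic points of $X_x$ that represents all these orbit closures.
\end{proposition}

\begin{proof}
For a subshift $Y\subseteq X_x$, let $\cP_n^Y$ consist of the members of $\cP_n(\Omega_0)$ that occur in a point of $Y$. Any $y\in Y$ is a limit of translates $T^{A^nq+r}x$ with one fixed $r\in D_n$. The restriction of $T^{-r}y$ to $\Gamma\cap A^n\Omega_0$ then belongs to $\cP_n^Y$, and it contains a copy of $y|_{D_n}$. So the patterns of shape $D_n$ in $Y$ are exactly those found inside members of $\cP_n^Y$. Any finite collection of distinct subshifts is distinguished by these patterns for large $n$. By Lemma~\ref{lem:types}, there are at most $2^{M(\Omega_0)}$ subshifts.

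Suppose that automatic points $x_1,\dots,x_j$ have been listed. By \eqref{eq:membership}, the set of $y\in X_x$ with $X_y\ne X_{x_i}$ for all $i\le j$ is effectively definable. If it is nonempty, we choose an automatic point $x_{j+1}$ in it. The process stops because there are finitely many subshifts.
\end{proof}

\begin{definition}
Let $y\in X_x$. A point $c\in\Z_A$ is an \emph{$A$-address of $y$ relative to $x$} if $(y,c)$ lies in the closure of $\{(T^ux,u):u\in\Gamma\}$ in $\Sigma^\Gamma\times\Z_A$.
\end{definition}

Addresses exist by compactness, but they need not be unique. They add: if $c$ is an address of $y$ relative to $x$, and $c'$ is an address of $y'$ relative to $y$, then $c+c'$ is an address of $y'$ relative to $x$. For automatic $x$, the relation ``$c$ is an address of $y_\omega$'' is regular, as we see by adding the condition $u-c\in A^n\Z_A$ to \eqref{eq:membership}. A bar will denote closure in $\Z_A$.

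\begin{lemma}\label{lem:addresses}
Let $x$ be $A$-automatic, and take addresses relative to $x$.
\begin{enumerate}
\item Each $c\in\Z_A$ is an address of at most $M(\Omega_0)$ configurations. If $c$ is rational, they are all $A$-automatic.
\item If $y\in X_x$ is $A$-automatic, then its addresses form a finite union of cosets $\rho+\overline{\Per(y)}$ with $\rho$ rational.
\item Every $\lambda\in\Gamma\cap\overline{\Per(x)}$ has a positive multiple in $\Per(x)$.
\item If $\Per(x)=0$, then $0$ is the only address of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be an address of $y$, and let $c_n\in D_n$ be its residue modulo $A^n$. For every bounded $\Omega$,
\begin{equation}\label{eq:aligned}
(T^{-c_n}y)|_{\Gamma\cap A^n\Omega}\in\cP_n(\Omega).
\end{equation}

(1) For fixed $c$ and any $n$, formula \eqref{eq:aligned} leaves at most $M(\Omega_0)$ possibilities for $y|_{D_n}$. This gives the bound. If $c$ is rational, then the configurations with address $c$ form a finite definable set, and Lemma~\ref{lem:advice} applies.

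(2) Choose a finite set $F\subset\Gamma$ on which distinct members of $\bigcup_n\cK_n(y,\Omega_0)$ differ, and put $\Omega=F+\Omega_0$. Among any $M(\Omega)+1$ addresses of $y$ there are two, $c$ and $c'$, that give the same pattern in \eqref{eq:aligned} for infinitely many $n$. For such $n$ and all $r\in D_n$, the configurations $y[n,r-c_n]$ and $y[n,r-c_n']$ agree on $F$, so they are equal. Hence $c_n-c_n'\in\Per(y)$, and in the limit $c-c'\in\overline{\Per(y)}$. The set of addresses of $y$ is closed and invariant under $\Per(y)$, so it is a finite union of cosets of $\overline{\Per(y)}$. It is also regular, and each coset is relatively open in it. So each coset contains a rational point.

(3) Every $j\lambda$ with $j\in\Z$ is an address of $x$, so every $T^{-j\lambda}x$ has address $0$. By (1), two of these configurations coincide.

(4) By (2), the addresses of $x$ form a finite set. This set is closed under addition, and $\Z_A$ is torsion-free.
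\end{proof}

The next lemma cuts a subgroup out of any closed regular set. It is essential that only finitely many translates are needed.

\begin{lemma}\label{lem:subgroup}
Let $K\subseteq\Z_A$ be nonempty, closed and regular. There are $n\ge0$ and rational points $v_1,\dots,v_k\in K$, with $k\ge1$, such that $A^n\Z_A\cap\bigcap_{i}(K-v_i)$ is a subgroup.
\end{lemma}

\begin{proof}
For $L\subseteq\Z_A$ and $e\in D$, put $L_e=\{t:e+At\in L\}$. Starting from $K$, these operations produce finitely many sets. The nonempty ones are the vertices of a graph, with an edge labelled $e$ from $L$ to $L_e$. Each vertex $L$ is closed, and so it is the set of labels of the infinite paths from $L$. Let $\cC$ be a strongly connected component that no edge leaves, and let $p$ be its period. We replace $(A,D)$ by $(A^p,D_p)$, and $\cC$ by a cyclic class that is reached from $K$ in a multiple of $p$ steps. Thus we may assume that $\cC$ is aperiodic. There is then an $n$ such that every $L\in\cC$ is reached from $K$ by a word of length $n$. Let $w_L\in D_n$ be the value of such a word.

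Put
\[ H=\{h\in\Z_A: L+h\subseteq L\text{ for all }L\in\cC\}. \]
This is a closed submonoid of a compact group, and hence a subgroup. It satisfies $AH\subseteq H$: if $e+At\in L$ and $h\in H$, then $t+h\in L_e$, so $e+At+Ah\in L$.

Call $(L,v)$ a \emph{loop} if $L\in\cC$ and $v$ is the label of a closed path at $L$, repeated forever. Such points $v$ are rational and dense in $L$. Hence $H$ is the intersection of the sets $L-v$ over all loops. If $v=e+Av'$, we call the loop $(L_e,v')$ the \emph{successor} of $(L,v)$. Every loop returns to itself after finitely many successor steps. The set $H+A\Z_A$ is open and contains $H$. By compactness, there is therefore a nonempty finite set $\mathcal L$ of loops, permuted by the successor map, such that
\[ J=\bigcap_{(L,v)\in\mathcal L}(L-v)\subseteq H+A\Z_A. \]
We have $H\subseteq J$ and $J+H=J$. Moreover, $Ah\in J$ implies $h\in J$, because $v+Ah\in L$ means that $v'+h\in L_e$. It follows that $J\subseteq H+AJ$. By iteration, $J\subseteq H+A^m\Z_A$ for all $m$, so $J=H$. Finally,
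\[ A^n\Z_A\cap\bigcap_{(L,v)\in\mathcal L}\bigl(K-(w_L+A^nv)\bigr)=A^nJ=A^nH. \qedhere \]
\end{proof}

\section{Changing the base}\label{sec:change}

We start with commuting bases. Here a short argument is available. It is effective, and it needs less than membership in $X_b$.

\begin{proposition}\label{prop:commuting}
Let $A$ and $B$ be commuting expanding endomorphisms of $\Gamma$, and let $x$ be $A$-automatic. If $x$ has bounded $B$-width, then it is $B$-automatic. Given $x$ and a $B$-automatic configuration $b$, one can decide whether $x\in X_b$.
\end{proposition}

\begin{proof}
Let $x[n_i,r_i]$, $1\le i\le k$, be the distinct configurations $x[n,r]$ with $n\geq0$ and $r\in D_n$, taken in base $A$, where $(n_1,r_1)=(0,0)$. For every $i$ and $e\in D$ there is a $j=j(i,e)$ such that $y=x$ satisfies
\begin{equation}\label{eq:functional}
y[n_i,r_i](e+Az)=y[n_j,r_j](z)\quad\text{for all }z\in\Gamma,\qquad\qquad y(r_i)=x(r_i).
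\end{equation}
If $y$ satisfies all these conditions, then induction on the length of the expansion of $z$ gives $y[n_i,r_i](z)=x[n_i,r_i](z)$ for all $i$. So $x$ is the only solution.

Now code configurations in base $B$. Since $A$ commutes with $B$, its graph is $B$-regular. By \eqref{eq:functional}, the set $\{\omega:y_\omega=x\}$ is then effectively $B$-regular for every $N$. If $x$ has bounded $B$-width, this set is nonempty for some $N$, and Lemma~\ref{lem:advice} shows that $x$ is $B$-automatic. For the last assertion, take the $N$ that Lemma~\ref{lem:advice} provides for $b$, and test whether this set meets $\{\omega:y_\omega\in X_b\}$.
\end{proof}

For general bases the graph of $A$ need not be $B$-regular, so \eqref{eq:functional} cannot be checked in base $B$. We show instead that the $B$-address of $x$ is rational. We place it in two regular cosets, one obtained from the proper subshifts of $X_x$ and the other from the return vectors of $x$, and we prove that these cosets meet in a single point.

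\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By Proposition~\ref{prop:subshifts}, $X_a\cap X_b$ is a finite union of orbit closures of $A$-automatic configurations. So it suffices to prove the first assertion.

Let $x\in X_b$ be $A$-automatic, and put $X=X_x$. We use induction on the rank of $\Gamma$ and, for a fixed rank, on the number of subshifts of $X$. Rank zero is trivial. By Proposition~\ref{prop:subshifts} in base $B$, we may replace $b$ so that $X_b=X$. Then $\Per(b)=\Per(x)$.

\medskip\noindent\emph{Removing the periods.}
Suppose that $\Per(x)$ spans a nonzero subspace $P$ of $\Gamma\otimes\Q$. The common periods of the configurations $x[n,r]$, $r\in D_n$, are the vectors $\lambda\in\Gamma$ with $A^n\lambda\in\Per(x)$, and they span $A^{-n}P$. Only finitely many such spaces occur, so a power of $A$ preserves $P$. The same holds for $B$, and we pass to these powers.

Write $\Gamma=\Gamma_0\oplus\Gamma_1$ with $\Gamma_0=P\cap\Gamma$, and choose $q\geq1$ with $q\Gamma_0\subseteq\Per(x)$. Let $\psi\colon\Gamma\to\Gamma/\Gamma_0$ be the quotient map, and let $\phi\colon\Gamma\to\Gamma_0/q\Gamma_0$ be the projection that kills $\Gamma_1$. Each $y\in X$ can be written uniquely as $y(z)=\tilde y(\psi z)(\phi z)$, where $\tilde y$ is a configuration on $\Gamma/\Gamma_0$ with alphabet $\Sigma^{\Gamma_0/q\Gamma_0}$. In either base, $\phi$ is automatic and $\psi$ has a regular graph. So $y$ is automatic if and only if $\tilde y$ is automatic for the induced base. After translating $b$, we have $x=\lim T^{u_j}b$ with $\phi(u_j)=0$, and thus $\tilde x\in X_{\tilde b}$. By induction on the rank, $\tilde x$ is automatic for the map induced by $B$, and so $x$ is $B$-automatic.

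\medskip\noindent\emph{Return vectors.}
From now on $\Per(x)=\Per(b)=0$. Let $y\in\{x,b\}$. Let $g$ be a $B$-address of $y$ relative to $b$, and $g'$ a $B$-address of $b$ relative to $y$. Lemma~\ref{lem:addresses}(4) gives $g+g'=0$, so $g$ and $g'$ are unique. If $h$ is a $B$-address of $y$ relative to itself, then $g+h=g$, so $h=0$. The same argument applies in base $A$, with $x$ in place of $b$. Hence
\begin{equation}\label{eq:returns}
\text{if $y\in\{x,b\}$ and $T^{u_j}y\to y$, then $u_j\to0$ in both $\Z_A$ and $\Z_B$.}
\end{equation}

For an open set $O\subseteq X$, put $R_y(O)=\{u\in\Gamma:T^uy\in O\}$. Choose an open neighbourhood $O_0$ of $x$ for which the rational span $V$ of $R_x(O_0)$ has least dimension, and put $\Lambda=V\cap\Gamma$. Then $R_x(O)$ spans $V$ whenever $x\in O\subseteq O_0$.

Translate $b$ so that $b\in O_0$. Then $b$ has the same property. Indeed, if $T^ub\in O_0$, we can choose $T^vx$ so close to $b$ that $v$ and $u+v$ lie in $R_x(O_0)$, and hence $u\in\Lambda$. Conversely, let $b\in O\subseteq O_0$ and choose $v\in R_x(O)$. Then $R_x(O)\supseteq v+R_x(O_0\cap T^{-v}O)$, so $R_x(O)$ has a finite subset whose differences span $V$. As $x\in X_b$, a translate of this subset lies in $R_b(O)$. So $R_b(O)$ spans $V$.

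\begin{claim}\label{cl:topologies}
Some powers of $A$ and of $B$ preserve $\Lambda$, and $\Z_A$ and $\Z_B$ induce the same topology on $\Lambda$.
\end{claim}

\begin{claimproof}
Working in base $A$, put $R_n=\{u\in\Gamma:(T^ux)|_{D_n}=x|_{D_n}\}$ and
\[ Q_n=\{q\in\Gamma:A^nq\in R_n\}=\{q\in\Gamma: x[n,r](q)=x[n,r](0)\text{ for all }r\in D_n\}. \]
Since $x$ is automatic, one set $Q$ equals $Q_n$ for infinitely many $n$. We consider only such $n$, taken large enough that $R_n\subseteq\Lambda$. By \eqref{eq:returns}, the set $A^nQ=R_n\cap A^n\Gamma$ contains $R_x(O)$ for some neighbourhood $O$ of $x$, so it spans $V$. Thus $Q$ spans $A^{-n}V$ for all these $n$, and a power of $A$ preserves $V$.

Let $k$ be the index of the group generated by $Q$ in $\Gamma\cap A^{-n}V$. It does not depend on $n$, and $k(\Lambda\cap A^n\Gamma)$ lies in the group generated by $R_n$. Given $m$, \eqref{eq:returns} shows that $R_n\subseteq B^m\Gamma$ for large $n$. So if $\lambda_j\in\Lambda$ tends to $0$ in $\Z_A$, then $k\lambda_j\to0$ in $\Z_B$. Since $\Z_B$ is compact and torsion-free, $\lambda_j\to0$ in $\Z_B$. Exchanging $(x,A)$ and $(b,B)$ completes the proof.
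\end{claimproof}

We pass to these powers, and we identify the closures of $\Lambda$ in $\Z_A$ and in $\Z_B$ with a single group $G$. The group $\Lambda$ is the kernel of the map $\Gamma\to\Gamma/\Lambda$, and both bases induce expanding maps on $\Gamma/\Lambda$. So in either base $\Lambda$ and $G$ are regular, and $G\cap\Gamma=\Lambda$. In particular, $G$ has the same rational points in both bases, namely the points with a positive multiple in $\Lambda$.

Let $c$ be the $B$-address of $x$ relative to $b$. Since $x,b\in O_0$, there are $u_j,u_j'\in\Lambda$ with
\begin{equation}\label{eq:c}
T^{u_j}b\to x,\quad u_j\to c,\qquad\qquad T^{u'_j}x\to b,\quad u'_j\to-c.
\end{equation}
Thus $c\in G$. Call a closed subgroup $H$ of $\Z_B$ \emph{admissible} if $c+H$ is $B$-regular. Finite intersections of admissible subgroups are admissible. We shall show that the zero subgroup is admissible.

\begin{claim}\label{cl:proper}
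There is an admissible subgroup $H_1$ such that every $\lambda\in H_1\cap\Gamma$ has a positive multiple that is a period of all non-transitive points of $X$.
\end{claim}

\begin{claimproof}
If all points are transitive, take $H_1=\Z_B$. Otherwise, by Proposition~\ref{prop:subshifts} and by taking a finite intersection, it suffices to treat one $A$-automatic point $y$ with $X_y\subsetneq X$. By the induction hypothesis, $y$ is $B$-automatic.

The relation $(T^zx)|_{D_n}=y|_{D_n}$ is $A$-regular in $(z,n)$, and it has a solution for every $n$. Code $(z,n)$ by an expansion of $z$ of length at least $n$, with the first $n$ digits marked. For large $n$ we can pump a nonempty block of marked digits, say of length $p$. This gives points $z_k\in\Gamma$ with expansions $w_1w_2^kw_3$ such that $T^{z_k}x\to y$; compare the return numbers of \cite{BFY}. Summing a geometric series, we find that $z_k=r+A^{pk}u$ with $r,u\in\Gamma\otimes\Q$ independent of $k$. Let $\chi(t)=\sum_i\chi_it^i$ be the characteristic polynomial of $A^p$. Then $\chi(1)\ne0$, and by the Cayley--Hamilton theorem
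\[ w=\sum_i\chi_iz_{k+i}=\chi(1)r \]
is an element of $\Gamma$ that does not depend on $k$.

This identity has integer coefficients, so we can pass to the limit in $\Z_B$. Along a subsequence, each $z_{k+i}$ tends to some $g_i\in\Z_B$, and $c+g_i$ is a $B$-address of $y$ relative to $b$. Moreover,
\[ \chi(1)c+w=\sum_i\chi_i(c+g_i). \]
By Lemma~\ref{lem:addresses}(2), $\chi(1)c\in\rho+\overline{\Per(y)}$ for some rational $\rho$, where the closure is taken in $\Z_B$. The group $\overline{\Per(y)}$ is $B$-regular, because $y$ is $B$-automatic. Put $H_1=\{h\in\Z_B:\chi(1)h\in\overline{\Per(y)}\}$. Then
\[ c+H_1=\{g\in\Z_B:\chi(1)g\in\rho+\overline{\Per(y)}\} \]
is $B$-regular. Lemma~\ref{lem:addresses}(3), applied to $y$ in base $B$, gives the required multiples.
\end{claimproof}

\begin{claim}\label{cl:cosets}
There is an admissible subgroup $H_2\subseteq G$ such that, for all $\lambda\in H_2\cap\Gamma$ and $w\in\Gamma$, some positive multiple of $\lambda$ is a period of $x|_{w+\Lambda}$.
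\end{claim}

\begin{claimproof}
Call a closed set $K\subseteq G$ \emph{good} if $K$ is $A$-regular and $K+c$ is $B$-regular. Clopen subsets of $G$ are good. If $K$ and $K'$ are good and $v\in G$ is rational, then $K\cap K'$, $\overline{K\setminus K'}$ and $K-v$ are good. These statements use Claim~\ref{cl:topologies}. For a pattern $P$ on a finite set $W\subset\Gamma$, put
\[ K_P=\overline{\{u\in\Lambda:(T^ux)|_W=P\}}, \]
and define $K'_P$ in the same way from $b$. By \eqref{eq:c}, $K_P+c\subseteq K'_P$ and $K'_P-c\subseteq K_P$. So $K_P+c=K'_P$, and $K_P$ is good.

Let $H_2$ be a good subgroup of $G$ of least rank. It is admissible. We first show that every good set $K\subseteq H_2$ is open in $H_2$. Otherwise its boundary $\partial K=K\cap\overline{H_2\setminus K}$ is nonempty, good and nowhere dense in $H_2$. Lemma~\ref{lem:subgroup} then gives a subgroup $A^n\Z_A\cap\bigcap_i(\partial K-v_i)$ of $H_2$. This subgroup is good and nowhere dense in $H_2$, so it has smaller rank, a contradiction.

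In particular, $(K_P-g)\cap H_2$ is open in $H_2$ for every rational $g\in G$. The set of $g\in G$ for which it is not open is $A$-regular and has no rational point, so it is empty. Therefore
\begin{equation}\label{eq:clopen}
K_P\cap(g+H_2)\ \text{ is clopen in }\ g+H_2,\quad\text{for all $P$ and all $g\in G$.}
\end{equation}

For $h\in G$, let $F(h)$ be the set of $y$ such that $(y,h)$ lies in the closure of $\{(T^ux,u):u\in\Lambda\}$. By compactness, $F(h)$ is nonempty, and its set of restrictions to $W$ is $F(h)|_W=\{P\in\Sigma^W:h\in K_P\}$. By Lemma~\ref{lem:addresses}(1), $|F(h)|$ is bounded. Fix $\lambda\in H_2\cap\Gamma\subseteq\Lambda$, $w\in\Gamma$ and $g\in G$, and put $S=g+\overline{\Z\lambda}$. We have $F(h+\lambda)=T^\lambda F(h)$, and by \eqref{eq:clopen} each map $h\mapsto F(h)|_W$ is locally constant on $S$.

Let $m$ be the maximum of $|F(h)|$ on $S$. The sets $S_W=\{h\in S:F(h)|_W\text{ has $m$ elements}\}$ are open in $S$ and increase with $W$. Their union is nonempty and invariant under translation by $\pm\lambda$, so it is all of $S$. By compactness, $S_W=S$ for some finite $W$ containing $w$. Thus, for $h\in S$, a point of $F(h)$ is determined by its restriction to $W$.

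Put $W'=W\cup(W+\lambda)$. Choose an open subgroup $G_0$ of $G$ such that, for $h\in S$, the set $F(h)|_{W'}$ depends only on $h+G_0$. For $y\in F(h)$, the pair $(y|_W,h+G_0)$ determines $y|_{W'}$, since this is the only member of $F(h)|_{W'}$ that extends $y|_W$. So for $y\in F(g)$, each term of the two-sided sequence
\[ \bigl((T^{j\lambda}y)|_W,\ g+j\lambda+G_0\bigr)_{j\in\Z} \]
determines the next. The sequence takes finitely many values, and is therefore periodic.

As $g$ was arbitrary, $(y(w+j\lambda))_{j\in\Z}$ is periodic for every $y$ in the closure of $\{T^ux:u\in\Lambda\}$. These sequences form a subshift of $\Sigma^\Z$. An infinite subshift of $\Sigma^\Z$ has arbitrarily long words with two right extensions. It therefore has two distinct points that agree on a half-line, and they cannot both be periodic. So our subshift is finite, and its points have a common period. This proves the claim.
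\end{claimproof}

\noindent\emph{Conclusion.}
The subgroup $H=H_1\cap H_2$ is admissible. Suppose that it contains a nonzero $\lambda\in\Gamma$, which necessarily lies in $\Lambda$. By Claim~\ref{cl:proper}, after replacing $\lambda$ by a multiple, the compact set $\{y\in X:y(0)\ne y(\lambda)\}$ consists of transitive points. It is therefore covered by finitely many translates $T^wO_0$. If $x(u)\ne x(u+\lambda)$, then $T^{u-w}x\in O_0$ for one of these $w$, so that $u\in w+\Lambda$. Thus $\lambda$ is a period of $x$ on all but finitely many cosets of $\Lambda$. By Claim~\ref{cl:cosets}, a positive multiple of $\lambda$ is a period on the remaining cosets as well. This contradicts $\Per(x)=0$.

Hence $H\cap\Gamma=0$, and $0$ is the only rational point of $H$. But $H=(c+H)-(c+H)$ is $B$-regular, so $H=0$. The set $\{c\}$ is then $B$-regular, so $c$ is rational. By Lemma~\ref{lem:addresses}(1), $x$ is $B$-automatic.
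\end{proof}

\section{\texorpdfstring{Proof of the main theorem for $\Z[\ii]$}{Proof of the main theorem for Z[i]}}\label{sec:main}

Replacing $\alpha$ and $\beta$ by powers changes neither the hypotheses of Theorem~\ref{thm:main} nor $\kappa$. So we assume that each $\gamma\in\{\alpha,\beta\}$ has $|\gamma|\ge30$, and we use the digits \eqref{eq:digits}. Then $\cB(0,14)\subseteq D\subseteq\cB(0,|\gamma|/\sqrt2)$, and for $m\ge1$
\begin{equation}\label{eq:discs}
\cB(0,|\gamma|^{m-1})\subseteq D_m\subseteq\cB(0,|\gamma|^m).
\end{equation}
The second inclusion follows by summing a geometric series. For the first, write $z=r+\gamma^{m-1}q$ with $r\in D_{m-1}$, and note that $|q|\le2$.

Given a constant $C$, we say that a point $z$ of a set $S\subseteq\Z[\ii]$ is \emph{$s$-isolated} if $S\cap\cB(z,s)\subseteq\cB(z,C)$. In an automatic set, such a point has very restricted low digits.

\begin{lemma}\label{lem:isolated}
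Let $S$ be $\gamma$-automatic and let $C\geq1$. There are an integer $q\ge1$ and a finite set $E\subset\Z[\ii]$ such that, for all $m\ge1$, every $|\gamma|^m$-isolated point $z$ of $S$ satisfies $qz\in E+\gamma^m\Z[\ii]$.
\end{lemma}

\begin{proof}
By \eqref{eq:discs}, such a point belongs to $I_m=\{z\in S:S\cap(z+D_m)\subseteq\cB(z,C)\}$. Let $L$ be the language that consists, for each $m\geq1$, of the words formed by the first $m$ digits of the points of $I_m$. It is regular, by Section~\ref{sec:regular}.

For $u\in\Z[\ii]$, the set $\{r\in D_m:\gamma^mu+r\in I_m\}$ is determined by the pattern of $S$ on $\gamma^mu+D_m+D_m$. By Lemma~\ref{lem:types}, there are boundedly many such sets for each $m$. Each has bounded size, because it lies in $\cB(0,|\gamma|^m)$ and any two of its points are at distance at most $C$ or more than $|\gamma|^{m-1}$. So $L$ has boundedly many words of each length.

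A regular language with this property is a finite union of languages $w_1w_2^*w_3$ \cite{PS,Shallit}. The word of length $m$ in such a language has value $\rho+\gamma^m\rho'$, where $\rho,\rho'\in\Q(\ii)$ do not depend on $m$. Let $q$ be a common denominator of all the $\rho$ and $\rho'$, and let $E$ consist of the numbers $q\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Theorems~\ref{thm:transfer} and~\ref{thm:BFY}, $X_a\cap X_b=X_{x_1}\cup\dots\cup X_{x_k}$ with each $x_i$ eventually periodic. The set $X_{x_i}$ consists of the translates of $x_i$ and of the periodic configuration with which $x_i$ eventually agrees. To find the $x_i$, we compute the list of Proposition~\ref{prop:subshifts} for $a$, and use Proposition~\ref{prop:commuting} to select its members that lie in $X_b$.

\medskip
(2) Let $\Def_p(y)$ be the set of $p$-defects of $y$. It is effectively automatic when $y$ is, and its finiteness is then decidable. By trying $p=1,2,\dots$ we find a $p$ for which all the sets $\Def_p(x_i)$ are finite. Let $C\geq1$ be an integer that bounds their diameters. Then any two $p$-defects of a point of $X_a\cap X_b$ are at distance at most $C$. We use this $C$ in the definition of isolated points. Choose $\kappa'$ with $\max(1,1/\theta)<\kappa'<\kappa$.

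\begin{claim}\label{cl:gap}
There is an $s_0$ such that the following holds for all $s\ge s_0$ and $u\in\Z[\ii]$. If $z,z'$ are $s$-isolated in $\Def_p(a)$, and $z+u,z'+u$ are $s$-isolated in $\Def_p(b)$, then either $|z-z'|\le C$ or $|z-z'|\ge s^{\kappa'}>2s$.
\end{claim}

\begin{claimproof}
Suppose that $|z-z'|>C$, so that $|z-z'|>s$. Take $m$ and $n$ maximal with $|\alpha|^m,|\beta|^n\le s$. We apply Lemma~\ref{lem:isolated} to both defect sets and take differences, which removes $u$. This gives an integer $q\geq1$ and a finite set $E$, independent of $s,u,z,z'$, such that
\[ q(z-z')\in(E+\alpha^m\Z[\ii])\cap(E+\beta^n\Z[\ii]). \]
For large $s$ this number is not in $E$. Now apply Lemma~\ref{lem:dioph}, with $s/|\alpha\beta|$ in place of $s$ and with an exponent strictly between $\kappa'$ and $\kappa$.
\end{claimproof}

Next, there is a $t_0$ such that $z\in\Def_p(a)$ is $2s_0$-isolated whenever $a|_{\cB(z,t_0)}$ occurs in $b$. Otherwise a limit of translates $T^za$ would be a point of $X_a\cap X_b$ with two defects at distance greater than $C$. We now improve this fixed radius of isolation to one that is proportional to the depth of $z$ in the common pattern. Suppose that $a(z)=b(z+u)$ for all $z\in U$, and let $t\ge8(s_0+t_0+p)$.

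\begin{claim}\label{cl:descent}
Every point of $\Def_p(a)\cap U^{\circ t}$ is $t/8$-isolated in $\Def_p(a)$.
\end{claim}

\begin{claimproof}
For $z\in\Def_p(a)$, let $\varrho(z)\le\infty$ be the distance from $z$ to $\Def_p(a)\setminus\cB(z,C)$. Thus $z$ is $s$-isolated if and only if $\varrho(z)>s$. Suppose that a defect $z_0\in U^{\circ t}$ has $\varrho(z_0)\le t/8$. We construct defects $z_1,z_2,\dots$ with
\[ |z_{j+1}-z_j|=\varrho(z_j),\qquad \varrho(z_{j+1})\le\varrho(z_j)/2. \]
Given $z_0,\dots,z_j$, choose a defect $z_{j+1}$ at distance $\varrho(z_j)$ from $z_j$, and put $s=\varrho(z_j)/2$. Both $z_j$ and $z_{j+1}$ lie within $t/4$ of $z_0$, so they lie in $U^{\circ(3t/4)}$. By the choice of $t_0$, we have $s>s_0$. If $\varrho(z_{j+1})>s$, then both points are $s$-isolated in $\Def_p(a)$. Their translates by $u$ are $s$-isolated in $\Def_p(b)$, because $s+p\le3t/4$. Their distance is $2s>C$, which contradicts Claim~\ref{cl:gap}. So $\varrho(z_{j+1})\le s$, and the construction continues forever. This is impossible, since $\varrho\geq1$.
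\end{claimproof}

Take $t=R^\theta$ with $R$ large. By Claim~\ref{cl:descent}, any two defects of $a$ in $U^{\circ t}$ are $t/8$-isolated, and so are their translates by $u$ in $\Def_p(b)$. By Claim~\ref{cl:gap}, their distance is at most $C$ or at least $(R^\theta/8)^{\kappa'}$. Since $\theta\kappa'>1$, the latter exceeds $R$ for large $R$. This proves (2).

\medskip
(3) For $\gamma\in\{\alpha,\beta\}$, put $D'=D\setminus\cB(10,2)$. Let $K$ be the set of Gaussian integers whose digits all lie in $D'$, and put
\[ S_\gamma=\bigcup_{m\ge0}\gamma^m(10+\gamma K). \]
The expansions of its points consist of some zeros, then the single digit $10$, and then digits from $D'$. So $S_\gamma$ is $\gamma$-automatic.

For $k\in K$, the point $z=\gamma^m(10+\gamma k)$ is the only point of $S_\gamma$ in $\cB(z,|\gamma|^m)$. Indeed, write such a point as $z'=r+\gamma^mq$ with $r\in D_m$. By \eqref{eq:discs}, $q=10+e+\gamma k$ with $|e|\le2$. The digit of $z'$ in position $m$ is then $10+e$, which is not in $D'$. This forces $e=0$ and $r=0$.

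Also $K-K=\Z[\ii]$. Indeed, if $|w|\le2$, then $w$ and $0$ lie in $K$. Otherwise, since $|D'|>|D|/2$, we can write $w=e-e'+\gamma w'$ with $e,e'\in D'$. Then $|w'|\le|w|/30+\sqrt2<|w|$, and we use induction.

Let $a$ and $b$ be the characteristic functions of $S_\alpha$ and $S_\beta$. Given a large $t$, take $m$ and $n$ minimal with $|\alpha|^m,|\beta|^n\ge t$. Let $w$ be a least common multiple of $\alpha^{m+1}$ and $\beta^{n+1}$, so that $|w|\asymp t^\kappa$ by \eqref{eq:kappa}. By the two preceding paragraphs, there is a $z$ such that $S_\alpha$ meets
\[ U=\cB(z,t)\cup\cB(z+w,t) \]
exactly in $\{z,z+w\}$, and the same pattern occurs in $b$. The diameter $R$ of $U$ satisfies $R\asymp t^\kappa$. Fix $\theta<1/\kappa$, $p$ and $C$. For large $t$, the points $z$ and $z+w$ are $p$-defects of $a$, they lie in $U^{\circ t}\subseteq U^{\circ R^\theta}$, and their distance exceeds $C$.
\end{proof}

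\begin{remark}\label{rem:converse}
Every finite union $X_{x_1}\cup\dots\cup X_{x_k}$ with each $x_j$ eventually periodic has the form $X_a\cap X_b$. To see this, pass to powers so that $10,20,\dots,10k$ are digits in both bases. In base $\alpha$, put $a(r+10j\alpha^n)=x_j(r)$ for $1\le j\le k$, $n\ge0$ and $r\in D_n$, and give all other points a new symbol. Define $b$ in the same way in base $\beta$, with a different new symbol. Each is automatic in its own base, and every $x_j$ lies in $X_a\cap X_b$. Conversely, a point of $X_a\cap X_b$ contains neither new symbol. By \eqref{eq:discs}, the regions $10j\alpha^n+D_n$ are pairwise disjoint and non-adjacent. So each square pattern of such a point comes from a single region, and therefore occurs in some $x_j$. One index $j$ serves for arbitrarily large squares centred at the origin.
\end{remark}

We end with some further consequences. The first removes the requirement that one configuration be generated in both bases from the theorems of Semenov and of Chiera and Safer.

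\begin{corollary}\label{cor:others}
Let $a$ be $A$-automatic and let $b$ be $B$-automatic.
\begin{enumerate}
\item Let $\Gamma=\mathcal O_K$ for a number field $K\neq\Q$. Let $A$ and $B$ be multiplication by $\alpha,\beta\in\mathcal O_K$, all of whose conjugates have modulus greater than $1$. Suppose that $\Q(\alpha^r,\beta^s)=K$ and $\alpha^r\mathcal O_K\ne\beta^s\mathcal O_K$ for all $r,s\ge1$. Then $X_a\cap X_b$ consists of the translates of finitely many eventually periodic configurations, and these can be computed.
\item Let $A$ and $B$ be expanding similarities of $\Z^d$, possibly for different Euclidean norms. Suppose that no positive powers of $A$ and $B$ induce the same map on a nonzero quotient of two rational subspaces that are invariant under both powers. Then $X_a\cap X_b$ is a finite union of orbit closures, and each of its points is Presburger definable.
\end{enumerate}
\end{corollary}

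\begin{proof}
Under these hypotheses, a configuration that is automatic in both bases is eventually periodic in case (1), by the main theorem of \cite{CS1}, and Presburger definable in case (2), by \cite[Theorem A]{CS2}. Part (1) now follows as in the proof of Theorem~\ref{thm:main}(1). For (2) we apply Theorem~\ref{thm:transfer}, and it remains to see that Presburger definability passes to orbit closures. A Presburger definable configuration is described by finitely many congruences and linear inequalities. Along a subsequence of any sequence of translates, each of these conditions either stabilises or converges pointwise to a constant. So the limit is Presburger definable.
\end{proof}

Part (2) includes multiplicatively independent integer bases on $\Z^d$. It therefore also covers the independent pairs excluded from Theorem~\ref{thm:main}, where both Gaussian bases are roots of integers.

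The next corollary shows that in one of the two Gaussian bases we may allow the transitions of the automaton to change arbitrarily from one digit position to the next.

\begin{corollary}
Let $\alpha,\beta$ be as in Theorem~\ref{thm:BFY}, and let $a$ be $\alpha$-automatic. Every $y\in X_a$ of bounded $\beta$-width is eventually periodic.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:subshifts}, $X_y=X_x$ for some $\alpha$-automatic $x$. By Lemma~\ref{lem:advice}, $x$ has bounded $\beta$-width. Proposition~\ref{prop:commuting} and Theorem~\ref{thm:BFY} show that $x$ is eventually periodic, and hence so is $y$.
\end{proof}

Two questions remain open. The sets $U$ that prove Theorem~\ref{thm:main}(3) are unions of two discs, and we do not know whether a thinner rim suffices when $U$ is a single disc. Nor do we know whether the configurations in Theorem~\ref{thm:transfer} can always be computed when $A$ and $B$ do not commute.

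\end{document}
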